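# Minimum supported codegree conditions for containing a spanning surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$-vertex $3$-uniform hypergraphs without isolated vertices in which every pair lies either in no edge or in at least $n/2$ edges. We prove that, for large $n$, they contain a spanning triangulation of the sphere, and indeed of every surface of Euler genus at most $cn$. This settles the $3$-uniform case of a conjecture of Georgakopoulos, Haslegrave, Montgomery and Narayanan for large $n$.

## 1. Introduction

Dirac's theorem [2] can be read topologically: minimum degree $n/2$ forces a spanning triangulation of the circle. Gowers and, independently, Conlon asked for a version one dimension higher (see [5]). A *surface* is a closed connected $2$-manifold. A *copy* of a surface $\Sigma$ in a $3$-uniform hypergraph, or *$3$-graph*, is a set of edges whose simplicial complex is homeomorphic to $\Sigma$. The copy is *spanning* if it uses every vertex.

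Georgakopoulos, Haslegrave, Montgomery and Narayanan [5] showed that minimum codegree $n/3+o(n)$ forces a spanning copy of any fixed surface. Allsop, Lamaison, Lang and Rathke [1] obtained the same conclusion from minimum vertex degree $(5/9+o(1))\binom n2$. For spanning triangulations in graphs, an exact result is due to Kühn and Osthus [10].

We study the condition which constrains only those sets that lie in an edge. Such sets are called *supported*. The *minimum supported codegree* $\delta^*(H)$ of a $k$-graph $H$ is the least number of edges containing a supported $(k-1)$-set. It was conjectured in [5] (see also [8, Conjecture 1.1]) that every tightly connected $k$-graph on $n>k$ vertices with $\delta^*(H)\ge n/2$ contains a spanning $(k-1)$-sphere. Under this degree condition, tight connectivity is equivalent to having no isolated vertices [8]. The case $k=2$ is Dirac's theorem.

Illingworth, Lang, Müyesser, Parczyk and Sgueglia [8] proved the conjecture with $n/2+o(n)$ in place of $n/2$, and listed the removal of the error term as an open problem. As far as we know, the exact bound has not been established for any $k\ge3$. We prove it for $k=3$ and large $n$, and not only for the sphere.

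**Theorem 1.** *There exist $c>0$ and $n_0$ such that the following holds. Let $H$ be a $3$-graph on $n\ge n_0$ vertices with no isolated vertices and $\delta^*(H)\ge n/2$. Then $H$ contains a spanning copy of every surface of Euler genus at most $cn$.*

The bound is optimal for even $n$, and within one of optimal for odd $n$. Indeed, following [5], take two complete $3$-graphs of almost equal size that share two vertices. Then $\delta^*=\lfloor n/2\rfloor-1$, and there is no spanning surface, because the graph of a triangulated surface is $3$-connected. We make no claim about small $n$ or about $k\ge4$.

Our approach comes from Hahn-Klimroth, Parczyk and Person [6], who found spanning $r$-regular $r$-connected subgraphs at the exact minimum degree $(n+r-2)/2$. When their graph nearly falls into two parts, they spend the constant surplus in the degree on a small bridge. They extend the bridge until its ends are typical, and then cover the two parts separately.

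In our setting the link of a vertex has at most $n-1$ vertices and minimum degree at least $\frac{(n-1)+3-2}{2}$. This is their bound for $r=3$, so a link that nearly splits still has three crossings. The new difficulty is that a bridge must now be a triangulated cylinder. Crossings in many different links have to close up into a cycle, and the length of this cycle may be unbounded.

We also use octahedra for connecting, double pyramids for covering, and $3$-partite tori and projective planes for adding genus, all as in [5]. The absorbing method is due to Rödl, Ruciński and Szemerédi [12]. Embedding with the local lemma for random bijections follows Lu and Székely [11].

### 1.1. Organisation of the paper

Section 2 contains the tools. Section 3 divides the proof into three cases and provides the basic constructions. The two extremal cases are treated in Sections 4 and 5, and the non-extremal case in Section 6.

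## 2. Tools and Notation

From now on $H$ satisfies the assumptions of Theorem 1, $V=V(H)$, and $n$ is large. Hierarchies of constants are chosen from right to left, and $O(\cdot)$ hides absolute constants.

We write $N(uv)=\{w:uvw\in H\}$. The *shadow* $\partial H$ is the graph of supported pairs, and *adjacent* always refers to this graph unless another one is named. The *link* $L(v)$ is the graph of pairs $xy$ with $vxy\in H$. Every vertex is adjacent to more than $n/2$ vertices and lies in at least $n^2/8$ edges. A triple has *type* $XXA$ if it has two vertices in $X$ and the third in $A$. During a construction, a vertex is *fresh* if it has not yet been used.

The exact degree bound enters through the following observation.

**Fact 2.** *If $wp$ and $wq$ are distinct supported pairs and $wpq\notin H$, then $|N(wp)\cap N(wq)|\ge3$.*

Indeed, both sets have size at least $n/2$ and avoid $w,p,q$.

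We often use the following *cleaning*. Suppose that at most $\alpha n^3$ triples are declared bad. Call a pair bad if it lies in more than $\alpha^{1/2}n$ bad triples, and a vertex bad if it lies in more than $\alpha^{1/4}n$ bad pairs. There are then at most $3\alpha^{1/2}n^2$ bad pairs and at most $6\alpha^{1/4}n$ bad vertices.

**Lemma 3** (Supersaturation [3, 4]). *For $\xi>0$ and positive integers $a,b,d$ there is $\xi'>0$ such that the following holds for large $n$. Every set of at least $\xi n^3$ ordered triples of distinct elements of $V$ contains at least $\xi' n^{a+b+d}$ products $A\times B\times D$ with $|A|=a$, $|B|=b$ and $|D|=d$.*

Similarly, for fixed $\sigma>0$, a graph on $V$ with at least $\sigma n^2$ edges has at least $\sigma^4n^4$ labelled $4$-cycles, by the Cauchy–Schwarz inequality.

An *octahedron* is a complete $3$-partite $3$-graph with parts of size two. It is a sphere. An edge is *$\delta$-flexible* in a $3$-graph if it lies in at least $\delta n^3$ octahedra of that $3$-graph. For every $\xi>0$ there is $\delta>0$ such that all but $\xi n^3$ edges of any $3$-graph on $V$ are $\delta$-flexible. To see this, apply Lemma 3 to the edges that are not.

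**Lemma 4.** *A graph with $N\ge2$ vertices and at least $1.3N$ edges has a cycle of length $O(\log N)$.*

*Proof.* Take a smallest non-empty subgraph with at least $1.3$ times as many edges as vertices. It has minimum degree at least two, and it contains no path on four vertices of degree two. So non-backtracking walks can branch at least once in every four steps. Two distinct such walks of length $O(\log N)$ therefore have the same ends, and their union contains a cycle. ∎

A pair $(X,Y)$ of vertex sets in a graph is *$\varepsilon$-regular* if the density between any $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\varepsilon|X|$ and $|Y'|\ge\varepsilon|Y|$ is within $\varepsilon$ of that of $(X,Y)$.

**Lemma 5** (Regularity lemma, degree form [9]). *For every $\varepsilon>0$ there is $M$ such that, for every $d\in[0,1]$, every large graph $G$ on $N$ vertices has a spanning subgraph $G'$ and a vertex partition with the following properties. There is an exceptional set of size at most $\varepsilon N$, and there are at most $M$ clusters of a common size at most $\varepsilon N$. Each vertex loses at most $(d+\varepsilon)N$ neighbours in passing to $G'$. In $G'$ the clusters are independent, and any two form an $\varepsilon$-regular pair of density $0$ or at least $d$.*

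The last tool is the lopsided local lemma for random bijections, in the form where the probabilities in each dependency neighbourhood sum to at most $1/4$.

**Lemma 6** (Local lemma [11, 7]). *Take two independent uniformly random bijections whose domains and ranges are pairwise disjoint. Consider a family of events, each prescribing the images of at most three elements. Say that an event involves these elements and their prescribed images. If, for every element, the probabilities of the events involving it sum to at most $1/24$, then with positive probability no event occurs.*

## 3. Proof overview

We call $H$ *$\alpha$-extremal* if there is a partition $V=P\cup Q$ with $|P|,|Q|\ge(\frac12-\alpha)n$ for which one of the following holds.

- **(I)** All but $\alpha n^3$ triples in $P$ are edges, and at most $\alpha n^3$ edges have type $PPQ$.
- **(II)** At most $\alpha n^2$ pairs in $P$ are supported.

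Sections 4 and 5 prove Theorem 1 in these two cases for a sufficiently small absolute constant $\alpha$. Section 6 proves it when $H$ is not $\alpha$-extremal, for any fixed $\alpha>0$. Together they give the theorem. Throughout, $\Sigma$ is the target surface and $c$ is sufficiently small.

### 3.1. Non-Extremal Case

- **Step 1.** Show that two flexible edges can be joined by a small sphere.
- **Step 2.** Build a small copy of $\Sigma$ that can absorb any sufficiently small vertex set.
- **Step 3.** Cover almost all other vertices by regular pairs of $\partial H$.
- **Step 4.** Tile these pairs with complete $3$-partite $3$-graphs, attach the tiles to the surface, and absorb the rest.

### 3.2. Extremal Case I

Here the edges inside $P$ are almost separated from the edges that cover $Q$. We find a cylinder with one boundary in $P$ and the other in $Q$. Its construction depends on how many vertices of $P$ have many neighbours in $Q$. We then put each exceptional vertex into a small disc and complete the surface with Lemma 8.

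### 3.3. Extremal Case II

Here almost all triples of type $PQQ$ are edges, and no bridge is needed. We draw a graph on $Q$ in the surface and place one vertex of $P$ in each face.

### 3.4. Constructions

Suppose that two copies of surfaces share one face and no other vertex. Deleting that face from their union gives their *connected sum*.

A *block* consists of disjoint sets $A,B,C$, with $|A|=2$ and $|B|=|C|\ge2$, such that all transversal triples are edges. In each block we fix an octahedron containing $A$, called its *seed*. After two opposite faces of the seed are removed, two faces of the form $abc$ and $a'bc$ remain. A surface containing these two faces can be enlarged in either of the following ways without changing its homeomorphism type.

- **(B1)** We can insert equally many fresh vertices from $B$ and $C$, by replacing $bc$ with an alternating path joined to both $a$ and $a'$.
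- **(B2)** If $B\times C\subseteq L(v)$, we can insert fresh vertices $v$, $b'\in B$ and $c'\in C$. For this we take the connected sum with the octahedron on $\{a,v\},\{b,b'\},\{c,c'\}$.

The extremal cases use the following notion.

**Definition 7.** Given $\varepsilon>0$, a pair $uv$ is *$X$-full* if $|X\setminus N(uv)|\le\varepsilon n$. An *$\varepsilon$-side* is a pair $(X,A)$ of equal or disjoint vertex sets such that

- for each $x\in X$, the pair $xx'$ is $A$-full for all but $\varepsilon n$ vertices $x'\in X$;
- for each $a\in A$, the pair $ax$ is $X$-full for all but $\varepsilon n$ vertices $x\in X$.

The full pairs of these two kinds are the *good* pairs of the side.

Deleting vertices or increasing $\varepsilon$ preserves sides and good pairs.

**Lemma 8.** *Let $1/n\ll\varepsilon\ll\tau\le1$, and let $(X,A)$ be an $\varepsilon$-side with $\tau n\le|A|\le\frac32|X|$. Let $C_1,\dots,C_m$, where $m\ge0$, be vertex-disjoint cycles of good pairs in $X$, of total length at most $\varepsilon n$. Let $\Sigma'$ be a surface of Euler genus at most $\varepsilon n$. Then $H$ contains a triangulation of $\Sigma'$ with $m$ holes, with vertex set $X\cup A$ and boundary cycles $C_1,\dots,C_m$. The only pairs of boundary vertices that lie in a face are the edges of these cycles.*

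*Proof.* If $A=X$, split this set into two almost equal parts, with the cycles in the first, and replace $\tau$ by $\tau/3$. So we may assume that $X$ and $A$ are disjoint.

We first build an abstract triangulation. For each $i$, take a triangulated disc of bounded degree with boundary length $|C_i|$ and $O(|C_i|)$ faces. We require that it has no boundary chords and has two disjoint faces away from the boundary. A few concentric cycles, with a zigzag triangulation inside the innermost one, will do. Take also the appropriate number of copies of a fixed triangulated torus or projective plane with two disjoint faces. Joining all these pieces in a row by connected sums gives $\Sigma'$ with $m$ holes, bounded degree and $O(\varepsilon n)$ faces.

Continue the row with octahedra until the number of faces lies between $|A|$ and $|A|+5$. Merge at most five disjoint pairs of neighbouring faces into quadrilaterals, so that exactly $|A|$ faces remain. By Euler's formula there are at most $|A|/2+O(\varepsilon n)\le|X|$ vertices. There are also at least $\tau n$ interior edges. Subdivide each interior edge at most $\lceil1/\tau\rceil$ times to obtain exactly $|X|$ vertices. Finally, put a new vertex in each face and join it to the boundary of that face. The resulting triangulation has $O(n)$ faces and maximum degree $O(1/\tau)$.

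Map the boundary to the given cycles. Map the other old vertices to the rest of $X$, and the face vertices to $A$, by independent uniformly random bijections. Both ranges have size at least $\tau n/2$. For each triangle, and each placement of its non-boundary vertices that yields a non-edge, we define a bad event.

Every vertex of $X\cup A$ lies in at most $2\varepsilon n^2$ non-edges of type $XXA$, and the boundary pairs are $A$-full. So a given triangle is mapped to a non-edge with probability $O(\varepsilon/\tau^2)$. Hence the events involving a given abstract vertex have total probability $O(\varepsilon/\tau^3)$.

Now fix a vertex $v$ in one of the ranges. The triangles disjoint from the boundary contribute
$$O(n)\cdot O\big(\varepsilon n^2/(\tau n)^3\big)=O(\varepsilon/\tau^3)$$
to the sum for $v$. Each of the other $O(\varepsilon n)$ triangles has $v$ in its image with probability $O(1/(\tau n))$. Thus Lemma 6 gives the embedding. ∎

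The last sentence of the lemma allows us to glue other complexes along the cycles $C_i$, as long as they share no further vertices with the triangulation.

**Lemma 9.** *Let $\varepsilon\le1/100$. Suppose that one or two $\varepsilon$-sides $(X,A)$ with $|X|\ge n/3$ are given, and that all but $n^2/100$ supported pairs are good for one of them. Let $v\in V$, and let $U\subseteq V$ have size at most $n/1000$. Then $v$ is an interior vertex of a triangulated disc in $H$ with at most seven vertices, whose other vertices lie in one side and avoid $U$. The boundary of the disc is a $4$-cycle of good pairs in the set $X$ of that side.*

*Proof.* At least $n^2/10$ pairs of $L(v)-U$ are good. So some $4$-cycle in $L(v)-U$ consists of good pairs of the same side and the same kind. Join $v$ to this cycle. If the cycle lies in $X$, we are done.

Otherwise it has the form $axa'x'$ with $a,a'\in A$. Choose a fresh vertex $y\in N(ax)\cap N(ax')\cap X$ outside $U$ such that $xy$ and $x'y$ are good, and add the faces $axy$ and $ayx'$. Then do the same at $a'$. ∎

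## 4. Extremal Case I

*Proof of Extremal Case I.* Choose
$$\alpha\ll\varepsilon_0\ll\varepsilon\ll\gamma\ll\sigma\ll\tau\ll1,$$
and let $P,Q$ satisfy (I). Declare the non-edges in $P$ and the edges of type $PPQ$ bad. Clean, and move the bad vertices to an exceptional set $V_0$.

With parameter $\varepsilon_0$, every non-bad pair in $P$ is $P$-full. Every supported non-bad pair between $P$ and $Q$ is $Q$-full, because it has at least $n/2$ neighbours and few of them lie in $P$.

Let $T$ be the set of vertices in $P$ that are adjacent to more than $\varepsilon_0n$ vertices of $Q$. Each $t\in T$ lies in a $Q$-full pair, so it is adjacent to all but $\varepsilon_0n$ vertices of $Q$. Hence $tq$ is $Q$-full for all but $2\varepsilon_0n$ vertices $q\in Q$. In particular, at most $3\varepsilon_0n^3$ triples of type $TQQ$ are non-edges. Clean again with these triples, and move the bad vertices of $Q$ to $V_0$.

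We now have $|P|,|Q|\ge(\frac12-\varepsilon)n$, and the following hold with parameter $\varepsilon$.

- **(P1)** Both $(P,P)$ and $(Q,T)$ are $\varepsilon$-sides.
- **(P2)** Each vertex of $P\setminus T$ is adjacent to at most $\varepsilon n$ vertices of $Q$.
- **(P3)** For each $q\in Q$, at most $\varepsilon n$ pairs $pq$ with $p\in P$ are supported but not $Q$-full.

A *bridge* is a triangulated cylinder in $H$ whose two boundary cycles consist of good pairs inside $P$ and inside $Q$, respectively.

### 4.1. The case $|T|<\tau n$

Move $T$ to $V_0$. Then move to $V_0$ all vertices of $Q$ that are adjacent to more than $\tau n$ remaining vertices of $P$. By (P2) there are at most $\varepsilon n/\tau$ of these, so $|P|,|Q|\ge(\frac12-2\tau)n$. A pair between $P$ and $Q$ now has at most $\tau n+\varepsilon n+|V_0|<n/2$ neighbours, and is therefore unsupported.

In this case we use the parameter $2\tau$ for fullness. Every supported pair meeting $P$ is $P$-full, and every supported pair meeting $Q$ is $Q$-full. Thus $(P,P)$ and $(Q,Q)$ are $2\tau$-sides, and these are the sides we use.

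**Claim 10.** *There is a bridge with $O(\tau n)$ vertices.*

*Proof.* Let $W\subseteq V_0$ be the set of vertices adjacent both to a vertex of $P$ and to a vertex of $Q$. It is non-empty, since any two vertices have a common neighbour in $\partial H$. Each $w\in W$ lies in a $P$-full pair and in a $Q$-full pair. So it is adjacent to all but $2\tau n$ vertices of each of $P$ and $Q$.

Start at any $w_1\in W$. Given $w_i$, choose fresh vertices $p_i\in P$ and $q_i\in Q$ adjacent to it. By Fact 2 we can choose
$$w_{i+1}\in N(w_ip_i)\cap N(w_iq_i)$$
different from $w_{i-1}$. This vertex again lies in $W$. At the first repetition we obtain a cycle in $W$ of length at least three. We keep only this cycle, and index it cyclically.

Take the faces $w_iw_{i+1}p_i$. For each $i$, choose a fresh $y_i\in N(w_ip_{i-1})\cap N(w_ip_i)\cap P$, and add the faces $w_ip_{i-1}y_i$ and $w_iy_ip_i$. This is a cylinder from the cycle in $W$ to a cycle of supported, and hence good, pairs in $P$. The same construction with the $q_i$ gives the other half of the bridge. ∎

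### 4.2. The case $|T|\ge\tau n$

Here we use the sides in (P1). Call a pair *$X$-rich* if it has at least $\gamma n$ neighbours in $X$. Every supported pair is $P$-rich or $Q$-rich. By (P2), every vertex of $P$ in a $Q$-rich pair belongs to $T$.

A pair is *red* if it lies in $P$ and is $P$-rich. It is *blue* if it lies in $T\cup Q$, meets $T$, and is $Q$-rich. A pair may have both colours.

A *joint* between distinct vertices $w,w'\in T$ is a triangulated disc in $H$ whose boundary consists of a red $w$–$w'$ path and a blue $w$–$w'$ path. A *necklace* consists of distinct vertices $w_1,\dots,w_\ell\in T$, where $\ell\ge2$, and joints $J_i$ between $w_i$ and $w_{i+1}$, with indices taken cyclically. We require that the joints share no pairs, and share no vertices apart from their common ends.

**Claim 11.** *A necklace with $O(\log n)$ vertices extends to a bridge with $O(\log n)$ vertices.*

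*Proof.* The red paths form a cycle, and so do the blue paths. We perform the following construction for the red cycle with $(X,A)=(P,P)$, and for the blue cycle with $(X,A)=(Q,T)$.

For each pair $uv$ of the cycle, choose a fresh $x\in N(uv)\cap X$ such that $ux$ and $vx$ are good, and add the face $uvx$. There are at least $(\gamma-2\varepsilon)n-O(\log n)$ choices. Next let $u\in A$ be a vertex of the cycle, and let $x,x'$ be the vertices chosen for its two pairs. Choose a fresh $y\in N(ux)\cap N(ux')\cap X$ such that $xy$ and $x'y$ are good, and add the faces $uxy$ and $uyx'$.

The faces added along the red cycle form a cylinder, whose other boundary consists of good pairs in $P$. Attaching the joints along their red paths keeps it a cylinder and replaces the red boundary by the blue cycle. The remaining faces attach further discs along boundary arcs. They leave a boundary of good pairs in $Q$. ∎

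**Claim 12.** *There is a necklace with $O(\log n)$ vertices.*

*Proof.* Suppose not. In three steps we exclude configurations that give bounded necklaces. In the fourth we find a logarithmic one.

**Step 1. Pairs between $P$ and $Q$.** Let $k=\lceil4/\gamma\rceil$, and suppose that $u_1q_1,\dots,u_kq_k$ are disjoint $P$-rich pairs with $u_i\in P$ and $q_i\in Q$. Let $Y_i$ consist of the vertices $p\in N(u_iq_i)\cap P$ outside these pairs for which $pu_i$ is $P$-full and $pq_i$ is $Q$-full. By (P1)–(P3) we have $Y_i\subseteq T$ and $|Y_i|\ge\gamma n/2$.

Since $\sum_i|Y_i|\ge2n$, two of these sets, say $Y_1$ and $Y_2$, share two vertices $w,w'$. For $i=1,2$, the faces $u_iq_iw$ and $u_iq_iw'$ form a joint with red path $wu_iw'$ and blue path $wq_iw'$. These two joints form a necklace, a contradiction.

So a maximal matching of such pairs covers fewer than $2k$ vertices. For the rest of the proof of the claim we move them to $V_0$. Properties (P1)–(P3) persist, and we have $|V_0|\le3\varepsilon n$ and $|T|\ge\tau n/2$. Moreover,
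$$\text{every supported pair between $P$ and $Q$ is blue and is not $P$-rich.}\tag{1}$$

**Step 2. Special pairs.** Call a $P$-full pair $wp\subseteq P$ *special* if there is $z\in N(wp)\setminus V_0$ such that neither $zw$ nor $zp$ is $P$-rich. Fix one such $z$ as its label. Both $zw$ and $zp$ are then $Q$-rich, so $w,p\in T$ and $z\in T\cup Q$. Hence the face $wpz$ is a joint between $w$ and $p$.

At any vertex, fewer than $\gamma n$ special pairs have the same label. So only $O(\gamma n^4)$ of the $4$-cycles of special pairs repeat a label, and only $O(n^3)$ pass through one of their own labels. Any other $4$-cycle of special pairs would give a necklace. As $\gamma\ll\sigma$, there are fewer than $\sigma n^2$ special pairs.

Let $T'$ consist of the vertices of $T$ in at most $n/1000$ special pairs. Then $|T'|\ge0.99|T|$. For $w\in T'$, call $(p,q)\in P\times Q$ *admissible* if $wp$ is $P$-full and not special, $wq$ is $Q$-full, and $wpq\notin H$. By (P1) and (1), at least $0.99|P||Q|$ pairs are admissible for $w$. For each of them, Fact 2 shows that
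$$N(w;p,q):=N(wp)\cap N(wq)$$
has at least three elements.

Let $z\in N(w;p,q)\setminus V_0$. As $wp$ is not special, one of $zw$ and $zp$ is $P$-rich. So $z\in P$ by (1). Applying (1) to $zq$ shows that $zq$ is blue and $z\in T$. If $zw$ is $P$-rich, then the face $wzq$ is a joint between $w$ and $z$. Otherwise $zw$ is blue and $zp$ is red, so the face $wzp$ is such a joint. Thus
$$z\in T,\ \text{and one of the faces $wzp$, $wzq$ is a joint between $w$ and $z$.}\tag{2}$$

**Step 3. Weak vertices.** Say that $z\in T$ is *strong for* $w\in T'$ if $z\in N(w;p,q)$ for at least $n^{1.1}$ admissible pairs $(p,q)$. Call $w$ *weak* if, for at least $0.01|P||Q|$ admissible pairs, $N(w;p,q)$ contains a vertex of $T$ that is not strong for $w$.

For a weak vertex $w$, fix one such vertex $z$ for each of these pairs. Any vertex lies in at most $2n^{1.1}$ of the resulting triples $(p,q,z)$, so we can greedily choose $\lceil n^{0.8}\rceil$ disjoint triples. By (2), they give triangular joints from $w$ that pairwise meet only in $w$.

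Suppose that there are $\lceil2n^{0.2}\rceil$ weak vertices. The sets of other ends of their joints have total size at least $2n$. By inclusion–exclusion, two weak vertices $w,w'$ have more than ten ends in common. For each common end $z$, write the two joints as $wzy_z$ and $w'zy'_z$. Discard the at most two values of $z$ with $y_z=w'$ or $y'_z=w$. Each remaining set $\{z,y_z,y'_z\}$ meets at most two others, so we can select two disjoint ones.

If $y_z=y'_z$ for a selected $z$, the two faces form a quadrilateral $wzw'y_z$. Its path through $z$ is red and its path through $y_z$ is blue when $y_z\in Q$, and the colours are reversed when $y_z\in P$. We then regard this quadrilateral as one joint between $w$ and $w'$. In all cases we get a necklace with two, three or four joints, a contradiction.

Hence the set $T''$ of vertices in $T'$ that are not weak satisfies $|T''|\ge0.98|T|$.

**Step 4. Closing a cycle.** For $w\in T''$, let $s(w)$ be the number of vertices that are strong for $w$. For $z\in V_0$, let $\omega(w,z)$ be the proportion of pairs $(p,q)\in P\times Q$ that are admissible for $w$ and satisfy $z\in N(w;p,q)$.

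For at least $0.98|P||Q|$ admissible pairs, every element of $N(w;p,q)$ is strong for $w$ or lies in $V_0$. Averaging over $(p,q)$ gives
$$s(w)+\sum_{z\in V_0}\omega(w,z)\ge3\cdot0.98.\tag{3}$$

Choose independent uniformly random injections $z\mapsto p_z$ from $V_0$ to $P$ and $z\mapsto q_z$ from $V_0$ to $Q$. Define a simple graph $F$ on $T\cup V_0$ by joining each $w\in T''$ to

- all vertices that are strong for $w$, and
- all $z\in V_0$ such that $(p_z,q_z)$ is admissible for $w$ and $z\in N(w;p_z,q_z)$.

An edge of the first kind arises at most twice. So (3) gives $\mathbb E\,e(F)\ge1.47|T''|\ge1.44|T|$.

Now delete all the vertices $p_z$ from $F$. Conditioned on being present, each edge survives with probability $1-O(\varepsilon)$. Some outcome therefore has at least $1.4|T|$ edges on at most $1.01|T|$ vertices. By Lemma 4 it has a cycle of length $O(\log n)$.

Each vertex $z\in V_0$ on this cycle has both its neighbours $w,w'$ in $T''$. Joining $z$ to the $4$-cycle $wp_zw'q_z$ gives a joint between $w$ and $w'$. The vertices $p_z,q_z$ are distinct and do not lie on the cycle.

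For each edge of the cycle inside $T$, we use (2) to choose a triangular joint with a fresh third vertex. This is possible because at least $n^{1.1}$ admissible pairs are available, and the used vertices exclude only $O(n\log n)$ of them. The joints form a necklace, which is the final contradiction. ∎

### 4.3. Completing the surface

In both cases we have two sides and a bridge, and all but $n^2/100$ supported pairs are good. By Lemma 9 we can put the vertices of $V_0$ outside the bridge into discs, one at a time, so that the discs and the bridge are pairwise disjoint. Altogether these pieces use $O(\tau n)$ vertices in the case of Section 4.1, and $O(\varepsilon n)$ vertices in the case of Section 4.2.

Remove the interior vertices of the pieces from $P$ and $Q$, and call the remaining sets $P'$ and $Q'$. In the first case we use the sides $(P',P')$ and $(Q',Q')$. In the second we choose a set $A$ of $\lfloor\tau n/4\rfloor$ fresh vertices of $T$, and use the sides $(P'\setminus A,P'\setminus A)$ and $(Q',A)$.

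Apply Lemma 8 to each side, with the boundary cycles of the pieces as holes. We take $\Sigma$ for the first side and the sphere for the second. The lemma applies because $\tau\ll1$ in the first case and $\varepsilon\ll\tau$ in the second. Gluing in the discs and the bridge gives a spanning copy of $\Sigma$. ∎

## 5. Extremal Case II

*Proof of Extremal Case II.* Let $\alpha\ll\varepsilon\ll1$, and let $P,Q$ satisfy (II). At most $\alpha n^3$ edges have two or more vertices in $P$. Each vertex lies in at least $n^2/8$ edges, so at least $|P|n^2/8-3\alpha n^3$ edges have type $PQQ$. Since $|Q|\le(\frac12+\alpha)n$, at most $4\alpha n^3$ triples of this type are non-edges.

Clean with these triples and move the bad vertices to a set $V_0$. Then $(Q,P)$ is an $\varepsilon$-side, $|V_0|\le\varepsilon n$, and all but $O(\varepsilon n^2)$ supported pairs are good.

Use Lemma 9 to put the vertices of $V_0$ into disjoint discs, and remove the interior vertices of these discs from $P$. Both $P$ and $Q$ still have size $(\frac12\pm O(\varepsilon))n$. Lemma 8 gives a triangulation of $\Sigma$ with holes on the remaining vertices, and the discs fill these holes. ∎

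## 6. Non-Extremal Case

*Proof of Non-Extremal Case.* Fix $\alpha>0$ and assume that $H$ is not $\alpha$-extremal. Choose an absolute constant $\delta_1>0$ such that all but $n^3/1000$ edges are $\delta_1$-flexible. Let $\beta\ll\alpha,\delta_1$.

**Step 1. Connecting.**

**Claim 13.** *For every $\mu>0$ there is $\nu>0$ such that the following holds. Let $|Z|\le\beta n$, and colour the pairs of $V\setminus Z$ with two colours. Suppose that, for each colour, at least $\mu n^3$ edges of $H-Z$ have all three pairs in that colour. Then more than $\nu n^3$ edges of $H-Z$ contain both colours.*

*Proof.* Let $\nu\ll\mu,\beta$, and suppose that the conclusion fails. Declare the edges containing both colours bad, and clean. Delete from $H-Z$ all bad edges and all edges containing a bad pair or a bad vertex.

The remaining edges form two non-empty $3$-graphs $H_1,H_2$, one for each colour, whose shadows are edge-disjoint. Together they contain all but $\beta n^3$ edges of $H$. A pair that is still supported has lost at most $\beta n+O(\nu^{1/4}n)$ neighbours. Hence $\delta^*(H_i)\ge h:=(\frac12-2\beta)n$.

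Let $V_i$ be the set of non-isolated vertices of $H_i$, and let $N_i(v)$ be the neighbourhood of $v$ in $\partial H_i$. If $u\in N_i(v)$, then $|N_i(u)\cap N_i(v)|\ge h$.

We show that one of $V_1,V_2$ has size at most $(\frac12+10\beta)n$. This is clear if they are disjoint. Otherwise take $x\in V_1\cap V_2$, and let $P=N_1(x)$ and $Q=N_2(x)$. These are disjoint sets of size at least $h$.

For $y\in P\cap V_2$, the set $N_2(y)$ has size at least $h$ and avoids at least $h$ vertices of $P$. So it misses at most $4\beta n$ vertices of $Q$. Likewise, for $y'\in Q\cap V_1$, the set $N_1(y')$ misses at most $4\beta n$ vertices of $P$. If both $P\cap V_2$ and $Q\cap V_1$ had more than $8\beta n$ vertices, some pair between them would have both colours. By symmetry we may assume that $|Q\cap V_1|\le8\beta n$. Then $|V_1|\le(\frac12+10\beta)n$.

The degree bound in $H_1$ now shows that all but $O(\beta n^2)$ pairs of $V_1$ lie in $\partial H_1$, and all but $O(\beta n^3)$ triples of $V_1$ lie in $H_1$. An edge of $H$ with exactly two vertices in $V_1$ either lies outside $H_1\cup H_2$, or contains a pair of $V_1$ outside $\partial H_1$. There are $O(\beta n^3)$ such edges. Thus $V_1$ and its complement satisfy (I), a contradiction. ∎

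**Claim 14.** *For every $\delta>0$ there is $L=L(\delta)$ such that the following holds. Let $|Z|\le\beta n$, and let $e,f\subseteq Z$ be disjoint edges. Suppose that each lies in at least $\delta n^3$ octahedra whose other three vertices avoid $Z$. Then some sphere in $H$ with at most $L$ vertices has $e$ and $f$ as faces and meets $Z$ only in $e\cup f$.*

*Proof.* Let $E_0$ and $E'$ be the sets of faces opposite to $e$ and to $f$ in these octahedra. Both have size at least $\delta n^3/6$. Take $\nu$ from Claim 13 for $\mu=\delta/12$, and let $\zeta\ll\eta\ll\nu,\delta$.

We work in $H-Z$. For distinct edges $abc$ and $abd$, call $(a,b,c,d)$ *sound* if $ab$ lies in at least $\zeta n^2$ of the $4$-cycles of $L(c)\cap L(d)$, and *unsound* otherwise. There are at most $\eta^3n^4$ unsound quadruples. To see this, fix $c,d$ and apply the $4$-cycle count to the graph of pairs $ab$ giving unsound quadruples.

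Obtain $E_{j+1}$ from $E_j$ by adding every edge which can be written as $abc$ so that, for at least $\eta n$ vertices $d$, we have $abd\in E_j$ and $(a,b,c,d)$ is sound. For some $j\le1/\eta$ we have $|E_{j+1}\setminus E_j|\le\eta n^3$.

Give a pair colour 1 if it lies in at least $2\eta n$ edges of $E_j$, and colour 2 otherwise. At most $\eta n^3$ edges of $E_j$ contain a pair of colour 2. An edge outside $E_{j+1}$ that contains a pair of colour 1 gives at least $\eta n$ unsound quadruples. So at most $2\eta n^3$ edges outside $E_j$ contain a pair of colour 1. If $E'$ were disjoint from $E_j$, this colouring would contradict Claim 13.

Choose an edge of $E'\cap E_j$ as the *current face*, and start with an octahedron in which it is opposite to $f$. Suppose that the current face $abc$ first appears in $E_i$, where $i\ge1$. Choose a fresh vertex $d$ as in the definition of $E_i$, and a $4$-cycle through $ab$ in $L(c)\cap L(d)$ whose other two vertices are fresh. They give an octahedron that meets the present sphere exactly in $abc$. Take the connected sum, and make $abd\in E_{i-1}$ the current face.

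After at most $1/\eta$ steps the current face lies in $E_0$. We finish by attaching an octahedron in which it is opposite to $e$. ∎

**Step 2. An absorbing surface.** Call a block $(A,B,C)$ an *absorber* if $|B|=|C|=3$ and all its edges are $\delta_1$-flexible. It *suits* a vertex $v$ if $B\times C\subseteq L(v)$.

For each $v$, at least $n^3/8-6n^3/1000\ge n^3/10$ ordered triples $(a,b,c)$ have $bc\in L(v)$ and form a $\delta_1$-flexible edge. By Lemma 3, at least $c_1n^8$ absorbers suit $v$, where $c_1>0$ is absolute.

Let $L_1=L(\delta_1/2)$, choose $\kappa\ll c_1,\beta/L_1$, and put $\rho=c_1\kappa/4$. Select each absorber independently with probability $\kappa n^{-7}$. By Chernoff's and Markov's inequalities, there is an outcome in which at most $\kappa n$ absorbers are selected, at least $c_1\kappa n/2$ of them suit each vertex, and $O(\kappa^2n)$ pairs of them intersect. Deleting the intersecting ones leaves a disjoint family in which at least $\rho n$ absorbers suit each vertex.

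We may assume that $c\le\kappa$. So $\Sigma$ is obtained from a sphere by taking connected sums with at most $\kappa n$ tori or projective planes. Both surfaces have $3$-partite triangulations with two disjoint faces, for example barycentric subdivisions. By Lemma 3 we can greedily find the required copies among the $\delta_1$-flexible edges, disjoint from each other and from the absorbers.

Arrange these copies and the seeds of the absorbers in a row, and choose two disjoint faces in each. Connect consecutive pieces by Claim 14 and take connected sums. In each application, $Z$ consists of all vertices of the absorbers, the copies and the earlier connections. It has size $O(\kappa L_1n)\le\beta n/2$, so each chosen face retains at least $\delta_1n^3/2$ of its octahedra.

We obtain a copy $S$ of $\Sigma$ in which the last chosen face $f$ is still present. Let $U$ consist of $V(S)$ and all vertices of the absorbers. Then $|U|\le\beta n/2$.

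**Step 3. A matching of regular pairs.** By a random choice we find a set $R\subseteq V\setminus U$ of size $\lfloor\rho n/10\rfloor$ in which every supported pair has at least $|R|/3$ neighbours.

Apply Lemma 5 to $\partial H-(U\cup R)$ with $\varepsilon\ll d\ll\rho$. Let $\ell$ be the number of clusters, and join two clusters when their density in $G'$ is positive. This *reduced graph* has minimum degree at least $(\frac12-2\beta)\ell$.

**Claim 15.** *The reduced graph has a matching that misses at most one cluster.*

*Proof.* Suppose that a maximum matching misses two clusters $u$ and $v$. All their neighbours are matched. Let $\mathcal A$ be the set of matching partners of the neighbours of $u$, and define $\mathcal B$ in the same way for $v$. An edge between $\mathcal A$ and $\mathcal B$ would give an augmenting path.

So the corresponding vertex sets $A,B$ have size at least $(\frac12-4\beta)n$, and at most $\beta n^2$ pairs in $A\times B$ are supported.

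Suppose that $|A\cap B|\ge\sqrt\beta\,n$. Then some vertex of $A\cap B$ is adjacent to at most $2\sqrt\beta\,n$ vertices of $A\cup B$. Hence $|A\cup B|\le(\frac12+2\sqrt\beta)n$. It follows that $|A\setminus B|=O(\sqrt\beta\,n)$, and that $A$ contains $O(\sqrt\beta\,n^2)$ supported pairs. This gives (II).

Otherwise $|A|=(\frac12\pm O(\sqrt\beta))n$, and only $O(\sqrt\beta\,n^2)$ supported pairs leave $A$. So $O(\sqrt\beta\,n^3)$ edges meet both $A$ and its complement. Since every vertex lies in at least $n^2/8$ edges, all but $O(\sqrt\beta\,n^3)$ triples in $A$ are edges. This gives (I). In both cases we have a contradiction. ∎

**Step 4. Covering and absorbing.** Choose $\xi\ll\varepsilon,1/M$, where $M$ comes from Lemma 5. Take $\delta_2\le\delta_1$ such that all but $\xi n^3$ edges of $H-U$ are $\delta_2$-flexible in $H-U$. Let $L_2=L(\delta_2/2)$, and choose an integer $t$ with $L_2/t\ll\delta_2,\rho$.

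For each matched pair $(X,Y)$ of clusters, we greedily choose disjoint blocks $(A,B,C)$ with $A\subseteq R$, $B\subseteq X$, $C\subseteq Y$ and $|B|=|C|=t$. We require all their edges to be $\delta_2$-flexible in $H-U$.

Altogether at most $n/t$ vertices of $R$ are used, so every supported pair keeps at least $|R|/4$ unused neighbours in $R$. As long as at least $\varepsilon|X|$ vertices remain in each of $X$ and $Y$, regularity gives at least $d\varepsilon^2|X|^2/2$ supported pairs between them. These lie in at least $2\xi n^3$ edges with an unused vertex of $R$, and at least $\xi n^3$ of those edges are flexible. So Lemma 3 provides another block. The process therefore covers all but an $\varepsilon$-fraction of each matched cluster.

Attach the seeds of these blocks to $S$ in a row, starting from $f$ and using Claim 14 as in Step 2. This time $Z$ consists only of $U$, the new seeds and the new connections. Then $|Z\setminus U|=O(L_2n/t)$, so the assumptions of the claim hold throughout.

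The connections may use vertices of the new blocks outside their seeds. By (B1), insert into the surface as many of the remaining vertices of each new block as possible. The number of vertices left over in a block is at most the number taken from it by the connections. Thus the number of uncovered vertices outside $U$ is at most
$$|R|+3\varepsilon n+O(L_2n/t)\le\rho n.$$

Assign to each of these vertices its own absorber that suits it. By (B2), insert the vertex together with the two vertices of that absorber outside its seed. For every other absorber, insert these two vertices by (B1). The result is a spanning copy of $\Sigma$. This completes the non-extremal case and the proof of Theorem 1. ∎
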